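\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\Pm}{(\mathcal P_\mu)}
\newcommand{\SM}{(\mathcal{SM}_\lambda)}

\begin{document}

\title[Schr\"odinger--Maxwell systems with measure data]{Schr\"odinger--Maxwell systems with measure data on arbitrary Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Schr\"odinger--Maxwell system of Poisson type on an arbitrary Riemannian manifold of dimension $n\ge2$. It has at most one solution dominated by a Green potential. If the source is a signed measure with finite potential, a solution exists if and only if the measure vanishes on the sets of zero $H^2$-capacity. Non-negative sources of unrestricted growth are characterized by a barrier condition. This extends a theorem of Farkas and Krist\'aly on non-negative $L^2$ sources on homogeneous Hadamard manifolds with $3\le n\le 6$. We also remove the dimension and homogeneity assumptions from their rigidity and multiplicity theorems, and show that solvability of their sublinear problem need not be governed by a single threshold.
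\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Motivation}
Let $(M,g)$ be an $n$-dimensional Riemannian manifold and $e,q,\lambda>0$. The system
\[
\begin{cases}
-\Delta_gu+u+eu\phi=\lambda\alpha(x)f(u)&\text{in }M,\\
-\Delta_g\phi+\phi=qu^2&\text{in }M
\end{cases}
\tag{$\mathcal{SM}_\lambda$}
\]
couples a standing wave $u$ to the electrostatic potential $\phi$ that it generates. The variational study of such systems goes back to Benci and Fortunato \cite{BF}.

Farkas and Krist\'aly \cite{FK} considered $\SM$ on \emph{homogeneous Hadamard manifolds}. Their first theorem gives a unique weak solution when $\lambda f\equiv1$, $0\le\alpha\in L^2(M)$ and $3\le n\le6$. They deduced a rigidity result from it. For $3\le n\le5$ and radial $\alpha$, they also found multiple solutions when $f$ is sublinear or oscillatory. Compact three-dimensional manifolds were later treated by Farkas \cite{F}.

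Rougher sources have been studied on bounded Euclidean domains, for the system without the linear terms $u$ and $\phi$. After Boccardo \cite{B}, existence for sources in $L^m$ was proved by Boccardo and Orsina \cite{BO} when $m>\max\{1,\frac{2n}{n+4}\}$, and by Durastanti \cite{D} when $m\ge\frac32$. These papers also allow other powers and operators. Klimsiak \cite{Kl} solved systems satisfying a sign condition, in a generalized sense, for measures that do not charge sets of zero Newtonian capacity. He obtains integrability of the nonlinear terms under a uniform angle condition, which fails for the present coupling. For the \emph{single} equation $-\Delta u+|u|u=\mu$ the answer is complete: by Baras and Pierre \cite{BP}, a finite measure is admissible exactly when it vanishes on the sets of zero $H^2$-capacity.

Our main purpose is to give an equally complete answer for the system, in every dimension and with no geometric assumption. The system is not cooperative, so the monotone approximation used for a single equation is not available. We rely instead on a pointwise contraction estimate for the pair $(u,\phi)$, and on Kato's inequality applied to $|u|-\theta\phi$ for small $\theta>0$. The latter turns the source term $qu^2$ of the second equation into an absorption term.

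\subsection{Statement of main results}
Throughout, $(M,g)$ is a smooth connected Riemannian manifold without boundary, of dimension $n\ge2$. It need not be complete. We write $L=-\Delta_g+1$. The space $H^1_g(M)$ is the completion of $C_0^\infty(M)$ for the norm $\|u\|^2=\int_M(|\nabla_gu|^2+u^2)$. Its scalar product is $\langle\cdot,\cdot\rangle$ and its dual is $H^{-1}_g(M)$. Integrals are taken with respect to $\mathrm dv_g$ unless another measure is shown, and a function $\alpha$ is identified with the measure $\alpha\dd v_g$.

Let $\G(x,y)$ be the minimal positive Green function of $L$. For a Radon measure $\nu\ge0$ put $\G\nu(x)=\int_M\G(x,y)\dd\nu(y)$. We call $\G\nu$ a \emph{potential} if $\G\nu\not\equiv\infty$. A function is \emph{dominated} if its absolute value is bounded a.e.\ by a potential.

\medskip
\noindent\textbf{A. Systems of Poisson type.} For a signed Radon measure $\mu$, consider
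\[
Lu+eu\phi=\mu,\qquad L\phi=qu^2\qquad\text{in }M.\tag{$\mathcal P_\mu$}
\]
A \emph{solution} is a pair of dominated functions with $u^2,u\phi\in L^1_\loc(M)$ which satisfies $\Pm$ in the sense of distributions. Domination is the boundary condition at infinity. Some such condition is needed, since $(0,\exp x_1)$ satisfies the equations in $\R^n$ with $\mu=0$.

As in \cite{FK}, a \emph{weak solution} is a pair in $H^1_g(M)\times H^1_g(M)$ which satisfies both equations when tested with any $v\in H^1_g(M)$, the functions $u\phi v$ and $u^2v$ being integrable. Every weak solution is a solution; see \S2.1.

Let $k_n(r)=1$ for $n\le3$, $k_4(r)=\log(2+1/r)$, and $k_n(r)=r^{4-n}$ for $n\ge5$. The decisive condition is the following.

\medskip
\noindent$\mathbf{(C)}$ \emph{For every compact $K\subset M$, one has $\int_Kk_n(d_g(x,y))\dd|\mu|(y)<\infty$ for $|\mu|$-a.e.\ $x$.}
\medskip

\noindent By Lemma \ref{cap}, this means that $|\mu|$ vanishes on the sets of zero $H^2$-capacity.

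\begin{theorem}\label{main}
Let $\mu$ be a signed Radon measure on $M$.
\begin{itemize}
\item[(i)] System $\Pm$ has at most one solution. It satisfies $\phi=q\G(u^2)$, it is invariant under every isometry preserving $\mu$, and $u\ge0$ if $\mu\ge0$. If $(u_i,\phi_i)$ solves $(\mathcal P_{\mu_i})$ for $i=1,2$, then
\begin{equation}\label{contr}
\Big((u_1-u_2)^2+\frac e{2q}(\phi_1-\phi_2)^2\Big)^{1/2}\le\G|\mu_1-\mu_2|\quad\text{a.e.\ in }M.
\end{equation}
\item[(ii)] If $|\mu|\in H^{-1}_g(M)$, in particular if $\mu\in L^2(M)$, then $\Pm$ has a unique weak solution.
\item[(iii)] If $\G|\mu|\not\equiv\infty$, then $\Pm$ has a solution if and only if $\mathbf{(C)}$ holds.
\end{itemize}
\end{theorem}

\begin{remark}
(a) Parts (i) and (ii) contain \cite[Theorem 1.1]{FK}. For $\mu\ge0$ the hypothesis of (ii) is also necessary for a weak solution to exist.

(b) Part (iii) applies to all finite measures. It gives a unique solution for every $\mu\in L^m(M)$, $1\le m\le\infty$. A Dirac mass is admissible exactly when $n\le3$. More generally, the volume measure of a compact submanifold is admissible exactly when its codimension is at most $3$.
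\end{remark}

For $\mu\ge0$, the linear equation $Lu=\mu$ has a non-negative solution only if $\G\mu\not\equiv\infty$. The system allows faster growth. A \emph{barrier} for a measure $\nu\ge0$ is a pair $(v,p)$, where $p$ is any potential and $0\le v\in L^2_\loc(M)$ is dominated, such that
\[
\G(v^2)\not\equiv\infty,\qquad vp\in L^1_\loc(M),\qquad Lv+evp\ge\nu .
\]
No relation between $Lp$ and $v^2$ is required.

\begin{theorem}\label{growth}
If $|\mu|$ has a barrier, then $\Pm$ has a solution. For $\mu\ge0$ the converse holds as well. If $M=\R^n$ and $\mu=\exp(a|x|)$ with $a\ge0$, then $\Pm$ has a solution if and only if $a<\frac32$.
\end{theorem}

In the last example $\G\mu$ is finite only for $a<1$. For sign-changing measures with $\G|\mu|\equiv\infty$ we prove only the sufficiency of a barrier.

We turn to rigidity. Fix $c\le0$ and a non-zero radial $L^2$ source, with profile $\alpha_0$, on the simply connected $n$-dimensional space form of curvature $c$. By Theorem \ref{main} the corresponding weak solution is radial. Let $(h_1,h_2)$ be its profile.

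\begin{theorem}\label{rigid}
Let $(M,g)$ be a Hadamard manifold with sectional curvature $\mathbf K\le c$, let $x_0\in M$ and $r=d_g(x_0,\cdot)$. The following are equivalent:
\begin{itemize}
\item[(i)] $(h_1(r),h_2(r))$ solves $\Pm$ with $\mu=\alpha_0(r)$;
\item[(ii)] this pair satisfies the second equation of $\Pm$ outside some compact set;
\item[(iii)] $(M,g)$ is isometric to the space form of curvature $c$.
\end{itemize}
\end{theorem}

In \cite[Theorem 1.2]{FK}, the equivalence of (i) and (iii) requires $3\le n\le6$, homogeneity, a suitable isometry group, and a non-negative source whose level sets are null.

\medskip
\noindent\textbf{B. Sublinear terms.} In parts B and C, the weight $\alpha\in L^\infty(M)$ is non-negative and non-zero, and $\Gamma$ is a compact group of isometries preserving $\alpha$. The group \emph{may be trivial}, so no symmetry is imposed. The function $f:[0,\infty)\to\R$ is continuous and is extended by zero to $s<0$. We put $F(s)=\int_0^sf(t)\dd t$. As in \cite{FK}, assume
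\[
(f_1)\ \lim_{s\to0^+}\frac{f(s)}s=0,\qquad(f_2)\ \lim_{s\to\infty}\frac{f(s)}s=0,\qquad(f_3)\ F(s_0)>0\text{ for some }s_0>0.
\]

\begin{theorem}\label{sub}
Assume $(f_1)$--$(f_3)$ and that the natural map $H^1_g(M)\to L^2(M,\alpha\dd v_g)$ is compact.
\begin{itemize}
\item[(i)] For small $\lambda>0$, the only weak solution of $\SM$ is $(0,0)$. For large $\lambda$, there are at least two non-zero, non-negative, $\Gamma$-invariant weak solutions.
\item[(ii)] In general the two regimes are not separated by a single threshold. On $\R^3$ there are a positive radial $\alpha\in L^1\cap L^\infty$, a function $f$ satisfying $(f_1)$--$(f_3)$ and $\lambda_*>1$ such that $\SM$ has a non-zero weak solution for $\lambda=1$ and none for $\lambda=\lambda_*$.
\end{itemize}
\end{theorem}

\begin{remark}
By Rellich's theorem and H\"older's inequality, the compactness assumption holds if $\alpha$ vanishes at infinity. It also holds if $\alpha\in L^1\cap L^\infty$ and $H^1_g(M)\hookrightarrow L^m(M)$ for some $m>2$. Such an embedding exists on every Hadamard manifold \cite{HS}, so (i) contains \cite[Theorem 1.3]{FK}. A related Euclidean result is due to Krist\'aly and Repov\v s \cite{KR}. The function $f$ in (ii) changes sign, and we do not know whether there is a single threshold when $f\ge0$.
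\end{remark}

\noindent\textbf{C. Oscillatory terms.} Assume that
\begin{itemize}
\item[$(f_0^1)$] $\liminf_{s\to0^+}F(s)/s^2>-\infty$ and $\limsup_{s\to0^+}F(s)/s^2=+\infty$;
\item[$(f_0^2)$] $\|\alpha\|_{L^\infty}f(s_j)\le s_j$ along some sequence $s_j\to0^+$.
\end{itemize}
The second condition is weaker than the requirement $f(s_j)<0$ of \cite[Theorem 1.4]{FK}.

\begin{theorem}\label{osc}
If $\alpha\in L^2(M)\cap L^\infty(M)$ and $(f_0^1)$, $(f_0^2)$ hold, then $(\mathcal{SM}_1)$ has a sequence of distinct, non-negative, $\Gamma$-invariant weak solutions converging to $(0,0)$ in $H^1_g(M)\times H^1_g(M)$.
\end{theorem}

\section{Preliminaries}

\subsection{Elements from potential theory}
We use the following standard linear facts; see \cite{Gr} for the heat semigroup.
\begin{itemize}
\item[(G1)] The minimal heat semigroup $T_t=\exp(-tL)$ has a smooth, positive, symmetric kernel and is a strongly continuous contraction semigroup on $L^1(M)$. For finite measures, $T_t\nu\to\nu$ in distributions as $t\to0$. Moreover, $\G=\int_0^\infty T_t\dd t$ and $\G1\le1$.
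\item[(G2)] A potential $\G\nu$ belongs to $L^1_\loc$ and satisfies $L\G\nu=\nu$. If $0\le s\in L^1_\loc$ and $Ls\ge\nu\ge0$, then $s\ge\G\nu$. If $0\le\nu\in H^{-1}_g(M)$, then $\G\nu$ is the Riesz representative of $\nu$ in $H^1_g(M)$.
\item[(G3)] On a compact set $K$, $\G(x,y)$ is bounded by a multiple of $d_g(x,y)^{2-n}$, or of $\log(2+1/d_g(x,y))$ if $n=2$. Consequently,
\[
\int_K\G(x,z)\G(z,y)\dd v_g(z)\le C_Kk_n(d_g(x,y)),\qquad x,y\in K.
\]
\item[(G4)] If $\{w_j\}$ is bounded in $L^1_\loc$ and the $Lw_j$ are measures with locally bounded total variations, uniformly in $j$, then $\{w_j\}$ is relatively compact in $L^1_\loc$.
\end{itemize}

From (G2) we obtain a maximum principle:
\begin{equation}\label{MP}
w\text{ dominated},\quad Lw\le\nu,\quad\nu\ge0\qquad\Longrightarrow\qquad w\le\G\nu.
\end{equation}
Indeed, suppose that $\G\nu$ and $\G\sigma$ are potentials with $w\le\G\sigma$. Then $s=\G\sigma+\G\nu-w\ge0$ and $Ls\ge\sigma$, so $s\ge\G\sigma$.

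Every $w\in H^1_g(M)$ is dominated. To see this, let $p$ be the element of least norm in $\{p\in H^1_g(M):p\ge|w|\}$. Then $Lp\ge0$, so $p$ is a potential by (G2).

The next lemma is a vector form of Kato's inequality \cite{Ka}.

\begin{lemma}\label{kato}
For $1\le i\le m$, let $w_i,a_i\in L^1_\loc(M)$ satisfy $Lw_i\le a_i+\omega_i$, where the $\omega_i\ge0$ are Radon measures. Put $R=(\sum_i(w_i)_+^2)^{1/2}$. Then
\[
LR\le\frac{\one_{\{R>0\}}}R\sum_i(w_i)_+a_i+\sum_i\omega_i.
\]
\end{lemma}

\begin{proof}
Each $Lw_i$ is a Radon measure. On a relatively compact open set $\Omega$, write $w_i=\G(\one_\Omega Lw_i)+b_i$, where $b_i$ is smooth and $Lb_i=0$. The smooth functions $w_i^t=T_t\G(\one_\Omega Lw_i)+b_i$ tend to $w_i$ in $L^1(\Omega)$, and
\[
Lw_i^t\le T_t(\one_\Omega a_i)+T_t(\one_\Omega\omega_i).
\]
The function $\Theta(y)=(\delta^2+\sum_i(y_i)_+^2)^{1/2}-\delta$ is convex and $C^{1,1}$. It satisfies $0\le\partial_i\Theta\le1$ and $\Theta(y)\le y\cdot\nabla\Theta(y)$. Therefore, in $\Omega$,
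\[
L\Theta(w^t)\le\sum_i\partial_i\Theta(w^t)Lw_i^t\le\sum_i\partial_i\Theta(w^t)\,T_t(\one_\Omega a_i)+\sum_iT_t(\one_\Omega\omega_i).
\]
Let $t\to0$, using (G1), and then let $\delta\to0$.
\end{proof}

Taking $(w_1,w_2)=(u,-u)$, we see that every solution of $\Pm$ satisfies
\begin{equation}\label{abs}
L|u|+e|u|\phi\le|\mu|.
\end{equation}

For $\nu\ge0$ put $U\nu(x)=\int_Mk_n(d_g(x,y))\dd\nu(y)$. We call $\nu$ \emph{tame} if it has compact support and $U\nu$ is bounded. By (G3) and Fubini's theorem, for tame $\nu$ and compact $K$,
\begin{equation}\label{tame}
\G(\one_K\G\nu)\text{ is locally bounded},\qquad\int_K(\G\nu)^2=\int_M\G(\one_K\G\nu)\dd\nu<\infty.
\end{equation}

A compact set $E$ contained in a chart is called \emph{negligible} if its image in $\R^n$ has zero Bessel capacity $C_{2,2}$, which is the capacity associated with $H^2(\R^n)$. We need two classical facts \cite[Chapters 2 and 3]{AH}.
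\begin{itemize}
\item[(N1)] $E$ is not negligible if and only if it supports a non-zero measure $\sigma\ge0$ with $\int U\sigma\dd\sigma<\infty$. (Near the origin, the Bessel kernel of order $4$ is comparable to $k_n$.)
\item[(N2)] If $E$ is negligible, there are $\zeta_j\in C_0^\infty(M)$ with supports shrinking to $E$ such that $0\le\zeta_j\le1$, $\zeta_j=1$ on $E$ and $\zeta_j\to0$ in $H^2$.
\end{itemize}
The following lemma is essentially known; compare \cite{BP}.

\begin{lemma}\label{cap}
For a signed Radon measure $\mu$, the following are equivalent:
\begin{itemize}
\item[(a)] $\mu$ satisfies $\mathbf{(C)}$;
\item[(b)] for every compact $K$ and $\eps>0$, there is a compact $A\subset K$ such that $|\mu|(K\setminus A)<\eps$ and $\one_A|\mu|$ is tame;
\item[(c)] $|\mu|(E)=0$ for every negligible $E$.
\end{itemize}
They hold whenever $\mu=Lv+w$ with $v\in L^2_\loc$ and $w\in L^1_\loc$.
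\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). The sets $A_j=K\cap\{U(\one_K|\mu|)\le j\}$ are compact by lower semicontinuity, and $|\mu|(K\setminus A_j)\to0$. Given $x\in M$, let $x'$ be a nearest point of $A_j$. Then $d_g(x',y)\le2d_g(x,y)$ for $y\in A_j$. Since $k_n$ is non-increasing and $k_n(r/2)\le Ck_n(r)$, we get $U(\one_{A_j}|\mu|)(x)\le Cj$.

(b)$\Rightarrow$(c). Take $K=E$ and use (N1).

(c)$\Rightarrow$(a). If (a) fails for some $K$, then $U(\one_K|\mu|)=\infty$ on a compact set $E$ which lies in a chart and has $|\mu|(E)>0$. By (c), $E$ is not negligible. Applying the first implication to the measure given by (N1), we find a non-zero tame $\sigma$ supported in $E$. Then $\infty=\int U(\one_K|\mu|)\dd\sigma=\int_KU\sigma\dd|\mu|<\infty$, which is absurd.

Finally, let $\mu=Lv+w$ and let $E$ be negligible. By (N2),
\[
\mu(E)=\lim_j\int_M(vL\zeta_j+w\zeta_j)=0.
\]
The same holds for all compact subsets of $E$, so $|\mu|(E)=0$.
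\end{proof}

\subsection{Variational framework}
We use the reduction of \cite{BF} and the convexity observed in \cite{FK}, but allow the energy to be infinite. For $u\in H^1_g(M)$ set
\[
\Psi(u)=\sup_{0\le\psi\in H^1_g(M)}\Big\{\frac e2\int_M\psi u^2-\frac e{4q}\|\psi\|^2\Big\},\qquad\mathscr H(u)=\frac12\|u\|^2+\Psi(u).
\]
The functional $\Psi\ge0$ is convex, lower semicontinuous by Fatou's lemma, and invariant under isometries. It is finite exactly when $u^2\in H^{-1}_g(M)$. In that case $\phi_u:=q\G(u^2)\in H^1_g(M)$ and $\Psi(u)=\frac e{4q}\|\phi_u\|^2$.

\begin{lemma}\label{energy}
If $|\mu|\in H^{-1}_g(M)$, then $\mathscr H-\mu$ has a unique minimizer $u$ in $H^1_g(M)$, and $(u,\phi_u)$ is a weak solution of $\Pm$.
\end{lemma}

\begin{proof}
We have $\mu\in H^{-1}_g(M)$. The functional is proper, strictly convex, coercive and lower semicontinuous, so it has a unique minimizer $u$. For $\zeta\in C_0^\infty(M)$, both $u\zeta$ and $\zeta^2$ are in $L^2(M)$. Hence $\Psi(u+t\zeta)$ is a polynomial in $t$, with derivative $e\int_M\phi_uu\zeta$ at $t=0$. It follows that $(u,\phi_u)$ solves $\Pm$.

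By \eqref{abs} and the second equation, $\int_M(|u|\phi_u+u^2)\zeta\le C\|\zeta\|$ for $0\le\zeta\in C_0^\infty(M)$. Fatou's lemma then gives $\int_M(|u|\phi_u+u^2)|v|\le C\|v\|$ for all $v\in H^1_g(M)$. Both equations therefore extend by density to test functions in $H^1_g(M)$.
\end{proof}

Let $(u,\phi)$ be a weak solution with source $\beta\in L^2(M)$, and let $s>0$. Then $\phi\ge0$, and testing with $u_-$ and $(u-s)_+$ shows that
\begin{equation}\label{trunc}
\beta\ge0\text{ on }\{u<0\}\ \Longrightarrow\ u\ge0,\qquad\beta\le s\text{ on }\{u>s\}\ \Longrightarrow\ u\le s.
\end{equation}

For parts B and C, let $H_\Gamma$ be the subspace of $\Gamma$-invariant functions in $H^1_g(M)$, and put
\[
\mathcal F(u)=\int_M\alpha F(u),\qquad\mathcal E_\lambda=\mathscr H-\lambda\mathcal F\quad\text{on }H_\Gamma.
\]
In our applications $f(0)=0$, and either $|f(s)|\le C|s|$, or $f$ is bounded and $\alpha\in L^2(M)$. In both cases $\mathcal F$ is $C^1$ and $\alpha f(u)\in L^2(M)$. Following Szulkin \cite{Sz}, we call $u\in H_\Gamma$ \emph{critical} if $\Psi(u)<\infty$ and
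\begin{equation}\label{crit}
\langle u,v-u\rangle-\lambda\int_M\alpha f(u)(v-u)+\Psi(v)-\Psi(u)\ge0\quad\text{for all }v\in H_\Gamma.
\end{equation}
Local minimizers are critical. A Palais--Smale sequence $\{u_j\}$ has convergent energy and satisfies \eqref{crit} with right-hand side $-\eps_j\|v-u_j\|$, where $\eps_j\to0$. Suppose that all such sequences have convergent subsequences, that $\inf_{\|u\|=\rho}\mathcal E_\lambda>0=\mathcal E_\lambda(0)$, and that $\mathcal E_\lambda(u_1)\le0$ for some $u_1$ with $\|u_1\|>\rho$. Then there is a critical point of positive energy \cite[Theorem 3.2]{Sz}.

\begin{lemma}\label{sym}
If $u\in H_\Gamma$ is critical, then $(u,\phi_u)$ is a non-negative, $\Gamma$-invariant weak solution of $\SM$.
\end{lemma}

\begin{proof}
The function $\beta=\lambda\alpha f(u)\in L^2(M)$ is $\Gamma$-invariant. By \eqref{crit}, $u$ minimizes $\mathscr H-\beta$ on $H_\Gamma$. The minimizer on the whole space is unique, hence invariant, hence equal to $u$. Now apply Lemma \ref{energy} and \eqref{trunc}.
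\end{proof}

Finally, fix a $\Gamma$-invariant compact set $K_0$ with $\int_{K_0}\alpha>0$. For small $\delta>0$, the function $\chi_\delta=(1-d_g(\cdot,K_0)/\delta)_+$ has compact support and belongs to $H_\Gamma$. Moreover, $\Psi(t\chi_\delta)=t^4\Psi(\chi_\delta)<\infty$.

\section{Proof of the main results}

\subsection{Systems of Poisson type}
Put $\kappa=\sqrt{e/(2q)}$. We shall use the algebraic identity
\begin{equation}\label{id}
-e(u_1-u_2)(u_1\phi_1-u_2\phi_2)+\kappa^2q(\phi_1-\phi_2)(u_1^2-u_2^2)=-\frac e2(\phi_1+\phi_2)(u_1-u_2)^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main} (i) and (ii)]
Let $(u,\phi)$ be a solution. Applying \eqref{MP} to $-\phi$ gives $\phi\ge0$. Then (G2) and \eqref{MP} give $\phi=q\G(u^2)$. If $\mu\ge0$, Lemma \ref{kato} yields $L(-u)_+\le eu\phi\one_{\{u<0\}}\le0$, so $u\ge0$ by \eqref{MP}.

Given two solutions, apply Lemma \ref{kato} to the four functions $\pm(u_1-u_2)$ and $\pm\kappa(\phi_1-\phi_2)$. Take $\omega=(\mu_1-\mu_2)_\pm$ for the first two and $\omega=0$ for the others. Then $R$ is the left-hand side of \eqref{contr}, and $\sum_i(w_i)_+a_i$ is the left-hand side of \eqref{id}, which is non-positive. Thus $LR\le|\mu_1-\mu_2|$, and \eqref{MP} gives \eqref{contr}. Uniqueness follows, and it implies invariance under isometries. Part (ii) now follows from Lemma \ref{energy}.
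\end{proof}

Estimate \eqref{contr} does not control the nonlinear terms, because a potential need not be in $L^2_\loc$ when $n\ge4$. The next lemma provides this control.

\begin{lemma}\label{compact}
Let $\mu$ satisfy $\mathbf{(C)}$. Let $(u_j,\phi_j)$ solve $(\mathcal P_{\mu_j})$, where $|\mu_j|\le|\mu|$ and $\mu_j\to\mu$ in distributions. If $|u_j|+\phi_j\le P$ for a fixed potential $P$, then $\Pm$ has a solution.
\end{lemma}

\begin{proof}
Fix $\zeta\in C_0^\infty(M)$ with $0\le\zeta\le1$, and let $K$ be its support. All choices and constants below are independent of $j$. By \eqref{abs},
\[
\int_M\zeta|u_j|\phi_j\le C_0:=\frac1e\Big(|\mu|(K)+\int_MP|L\zeta|\Big).
\]
Let $\eps>0$. By Lemma \ref{cap}, there is a tame $\nu\le|\mu|$ with $(|\mu|-\nu)(K)<\eps^2$. Choose $t>0$ with $\int_M(P-t)_+|L\zeta|<\eps^2$, and set $V=\G\nu+t$.

For $\theta\ge0$, the function $w=|u_j|-V-\theta\phi_j$ satisfies $w_+\le(P-t)_+$. By \eqref{abs} and the second equation,
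\[
Lw\le-(e|u_j|\phi_j+\theta qu_j^2)+(|\mu|-\nu).
\]
Apply Lemma \ref{kato} with $m=1$ and test with $\zeta$. This gives
\begin{equation}\label{key}
\int_{\{|u_j|>V+\theta\phi_j\}}\zeta\,(e|u_j|\phi_j+\theta qu_j^2)\le2\eps^2\qquad\text{for every }\theta\ge0.
\end{equation}

\textsc{Claim 1.} \emph{The sequence $\{u_j^2\}$ is locally equi-integrable.}
Take $\theta=\eps$. Where $|u_j|\le V+\eps\phi_j$ we have $u_j^2\le V|u_j|+\eps|u_j|\phi_j$, and hence $u_j^2\le V^2+2\eps|u_j|\phi_j$. Together with \eqref{key}, this gives for every Borel set $D\subset K$
\[
\int_D\zeta u_j^2\le\int_DV^2+2\eps C_0+\frac{2\eps}q.
\]
By \eqref{tame}, $V\in L^2(K)$. Since $\eps$ and $\zeta$ are arbitrary, the claim follows.

\textsc{Claim 2.} \emph{The sequence $\{u_j\phi_j\}$ is locally equi-integrable.}
Taking $\theta=0$ in \eqref{key}, we get
\[
\int_D\zeta|u_j|\phi_j\le\frac{2\eps^2}e+\int_DV\phi_j.
\]
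Let $K'$ be a compact neighbourhood of $K$ and write $\phi_j=q\G(\one_{K'}u_j^2)+b_j$. Then $0\le b_j\le P$, and $Lb_j=0$ in the interior of $K'$. By interior estimates, $b_j\le C_1$ on $K$. Using the symmetry of $\G$ and $\G1\le1$, we obtain for every $s>0$
\begin{align*}
\int_DV\phi_j&\le C_1\int_DV+q\int_{K'}u_j^2\,\G(\one_DV)\\
&\le(C_1+qs)\int_DV+q\sup_{K'}\G(\one_KV)\int_{K'\cap\{u_j^2>s\}}u_j^2.
\end{align*}
The supremum is finite by \eqref{tame}. By Claim 1, we can fix $s$ so that the last term is less than $\eps$ for all $j$. The first term is then less than $\eps$ whenever $D$ has small enough volume. This proves the claim.

By the two claims and (G4), a subsequence of $(u_j,\phi_j)$ converges in $L^1_\loc$ and a.e.\ to a pair $(u,\phi)$ with $|u|+|\phi|\le P$. By Vitali's theorem, $u_j^2\to u^2$ and $u_j\phi_j\to u\phi$ in $L^1_\loc$. Hence $(u,\phi)$ solves $\Pm$.
\end{proof}

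\begin{proof}[Proof of Theorem \ref{main} (iii)]
Necessity follows from the last assertion of Lemma \ref{cap}. We prove sufficiency in two steps.

\textsc{Step 1.} \emph{$|\mu|$ is tame.} The functions $\mu_t=T_t\mu$ belong to $L^2(M)$, because the kernel of $T_{2t}$ is bounded on compact sets. They are bounded in $L^1(M)$, and
\[
\G|\mu_t|\le\int_t^\infty T_s|\mu|\dd s\le\G|\mu|.
\]
Let $(u_t,\phi_t)$ be the weak solution of $(\mathcal P_{\mu_t})$. Comparing it with $(0,0)$ in \eqref{contr}, we get $|u_t|+\phi_t\le(1+\kappa^{-1})\G|\mu|$. The right-hand side is in $L^2_\loc$ by \eqref{tame}. By (G4) and dominated convergence, we obtain a solution of $\Pm$ along a sequence $t\to0$.

\textsc{Step 2.} \emph{The general case.} Let $\{K_j\}$ be a compact exhaustion of $M$. By Lemma \ref{cap}, there are compact $A_j\subset K_j$ such that $|\mu|(K_j\setminus A_j)<1/j$ and $\one_{A_j}|\mu|$ is tame. Step 1 gives solutions $(u_j,\phi_j)$ for $\mu_j=\one_{A_j}\mu$. By \eqref{contr}, $|u_j|+\phi_j\le(1+\kappa^{-1})\G|\mu|$, so Lemma \ref{compact} applies.
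\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
If $\mu\ge0$, a solution is itself a barrier, by Theorem \ref{main} (i).

Conversely, let $(v,p)$ be a barrier for $|\mu|$, with $p=\G\sigma$. The non-negative distribution $Lv+evp$ is a Radon measure. It satisfies $\mathbf{(C)}$ by Lemma \ref{cap}, and hence so does $\mu$. Construct $(u_j,\phi_j)$ as in Step 2 above. By Lemma \ref{compact}, it suffices to bound these solutions by a fixed potential.

Put $w_1=|u_j|-v$, $w_2=\kappa(\phi_j-p)$ and $w_3=-w_2$. Then
\begin{align*}
Lw_1&\le e(vp-|u_j|\phi_j),\\
Lw_2&\le\kappa q(u_j^2-v^2)_++\kappa qv^2,\\
Lw_3&\le-\kappa q(u_j^2-v^2)_++\kappa\sigma.
\end{align*}
Apply Lemma \ref{kato} with $(\omega_1,\omega_2,\omega_3)=(0,\kappa qv^2,\kappa\sigma)$. The sum $\sum_i(w_i)_+a_i$ vanishes where $|u_j|\le v$. Elsewhere it equals $-\frac e2(\phi_j+p)(|u_j|-v)^2\le0$, by \eqref{id}. Hence \eqref{MP} gives
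\[
\big((|u_j|-v)_+^2+\kappa^2(\phi_j-p)^2\big)^{1/2}\le\kappa\big(q\G(v^2)+p\big).
\]
Since $v$ is dominated, this is the required bound.

Now let $M=\R^n$ and $\mu=\exp(a|x|)$. Recall that $\G(x,y)$ is comparable to $|x-y|^{(1-n)/2}\exp(-|x-y|)$ for $|x-y|\ge1$.

If $a<\frac32$, take $v=\exp(\frac a3\sqrt{1+|x|^2})\ge1$. Then $|Lv|\le Cv$ and $c_1v^2\le\G(v^2)<\infty$ for some $c_1>0$. In particular, $v$ is dominated. For $p=N\G(v^2)$ with $N$ large, we have $Lv+evp\ge v^3\ge\mu$, so $(v,p)$ is a barrier.

If $a\ge\frac32$, suppose that a solution exists. It is radial and non-negative. Let $h(x)$ be the mean of $\exp(x\cdot\xi)$ over unit vectors $\xi$, so that $h$ is radial and $Lh=0$. By the minimum principle on balls, $\phi/h$ is non-increasing in $|x|$. Hence $\phi\le C\exp|x|$ for $|x|\ge1$. Let $S_j=\{j<|x|<j+1\}$ for $j\ge1$. Test the first equation with $\zeta(|x|-j)$, where $0\le\zeta\in C_0^\infty(0,1)$ is fixed and non-zero. This gives
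\[
j^{n-1}\exp(aj)\le C\exp(j)\int_{S_j}u.
\]
By the Cauchy--Schwarz inequality, $\int_{S_j}u^2\ge c_2j^{n-1}\exp((2a-2)j)\ge c_2j^{n-1}\exp(j)$ with $c_2>0$. Thus $\G(u^2)\equiv\infty$, which contradicts $\phi=q\G(u^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Only (ii)$\Rightarrow$(iii) needs proof. Let $\mathbf s_c$ solve $\mathbf s_c''+c\,\mathbf s_c=0$ with $\mathbf s_c(0)=0$ and $\mathbf s_c'(0)=1$, and put $\mathbf{ct}_c=\mathbf s_c'/\mathbf s_c$.

On $(0,\infty)$ the function $h_1$ is continuous, so $h_2$ is $C^2$. Since the source is non-zero, $h_2>0$. Also $\int_0^\infty h_2^2\,\mathbf s_c^{n-1}\dd r<\infty$, so $h_2$ is not eventually constant. Hence there are $R_j\to\infty$ with $h_2'(R_j)\ne0$.

Put $b=\Delta_gr-(n-1)\mathbf{ct}_c(r)$. Subtracting the radial equation for $h_2$ from the equation in (ii), we get $h_2'(r)b=0$ outside a compact set. Thus $b=0$ on $\{r=R_j\}$ for large $j$.

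Along a geodesic ray from $x_0$, let $B$ be the shape operator of the distance spheres minus $\mathbf{ct}_c(r)\,\mathrm{Id}$. Then $b=\operatorname{tr}B$, and $B\ge0$ by the Hessian comparison theorem. The Riccati equation and $\mathbf K\le c$ give
\[
b'\ge-\operatorname{tr}B^2-2\,\mathbf{ct}_c\,b\ge-(b+2\,\mathbf{ct}_c)\,b.
\]
So once $b$ is positive, it stays positive. Therefore $b\equiv0$, and hence $B\equiv0$. In polar coordinates this means $g=\mathrm dr^2+\mathbf s_c(r)^2g_{\mathbb S^{n-1}}$.
\end{proof}

\subsection{Sublinear terms}

\begin{proof}[Proof of Theorem \ref{sub} (i)]
By $(f_1)$ and $(f_2)$, $|f(s)|\le c_f|s|$ for some $c_f>0$. A weak solution therefore satisfies $\|u\|^2\le\lambda c_f\|\alpha\|_{L^\infty}\|u\|^2$, and so it is trivial for small $\lambda$.

\textsc{Claim 1.} \emph{$\mathcal F(u)/\|u\|^2\to0$ as $\|u\|\to0$ and as $\|u\|\to\infty$.}
Write $u_j=t_jv_j$, where $\|v_j\|=1$ and $t_j\to0$ or $t_j\to\infty$. Along a subsequence, $v_j$ converges in $L^2(\alpha\dd v_g)$ and a.e.\ for this measure. The functions $|F(t_jv_j)|/t_j^2$ are bounded by $c_fv_j^2$, and they tend to zero a.e.\ by $(f_1)$ or $(f_2)$. Dominated convergence proves the claim.

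Thus $\mathcal E_\lambda$ is coercive and has positive infimum on every small sphere centred at $0$. It is sequentially weakly lower semicontinuous, because $\mathcal F$ is continuous on $L^2(\alpha\dd v_g)$.

\textsc{Claim 2.} \emph{Every Palais--Smale sequence has a convergent subsequence.}
By coercivity we may assume that $u_j\rightharpoonup u$. Then $\Psi(u)\le\liminf\Psi(u_j)<\infty$ and $\int_M\alpha f(u_j)(u_j-u)\to0$. Taking $v=u$ in the Palais--Smale inequality gives $\limsup\langle u_j,u_j-u\rangle\le0$. Hence $u_j\to u$.

As $\delta\to0$, $\mathcal F(s_0\chi_\delta)\to F(s_0)\int_{K_0}\alpha>0$. So $\inf\mathcal E_\lambda<0$ for large $\lambda$. For such $\lambda$ there are a minimizer of negative energy and a mountain pass critical point of positive energy. Lemma \ref{sym} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub} (ii)]
We work on $\R^3$ with $\Gamma$ trivial. The weights below are smooth and the nonlinearities are Lipschitz. By elliptic regularity, the first component of any weak solution is then in $H^2\cap C^2$ and vanishes at infinity.

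\textsc{Step 1.} \emph{A solution for $\lambda=1$.} Fix a non-zero radial function $0\le\beta\in C_0^\infty(\R^3)$, and let $u_0$ minimize $\mathscr H-\beta$. By the strong maximum principle $u_0>0$. Choose $0<a<b$ with $u_0(\operatorname{supp}\beta)\subset(a,b)$. Let $\eta$ be smooth and positive on $(0,b+1]$, with $\eta(s)=s^2$ near $0$ and $\eta(s)=2(b+2-s)$ on $[a,b+1]$. Define
\[
f_*(s)=\min\{-\eta(s)(\eta'(s)+1),\,1,\,b+1-s\}\quad\text{for }0<s\le b+1,
\]
and $f_*=0$ elsewhere. Then $f_*$ is Lipschitz, $f_*=1$ on $[a,b]$, and its primitive $F_*$ is bounded.

On $\operatorname{supp}\beta$ we have $|F_*(u_0+t)-F_*(u_0)-t|\le C|t|^3$ for all $t\in\R$, since the left-hand side vanishes for small $|t|$. Let $I(u)=\mathscr H(u)-\int\beta F_*(u)$. The strong convexity of $\mathscr H$ and the Sobolev inequality give
\[
I(u_0+w)-I(u_0)\ge\tfrac12\|w\|^2-C\|w\|^3.
\]
Fix $\rho\in(0,\|u_0\|)$ so small that the right-hand side is positive for $\|w\|=\rho$.

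Put $\alpha=\beta+\delta(1+|x|^2)^{-2}$. Replacing $\beta$ by $\alpha$ changes $I$ by at most $C\delta$. Hence, for a small fixed $\delta>0$, the new functional attains its minimum over $\{\|u-u_0\|\le\rho\}$ at an interior point $u_1$, and $u_1\ne0$. By Lemma \ref{sym} and \eqref{trunc}, $(u_1,\phi_{u_1})$ solves $(\mathcal{SM}_1)$ with nonlinearity $f_*$, and $0\le u_1\le b+1$.

\textsc{Step 2.} \emph{Choice of $f$ and $\lambda_*$.} The function $\tau(x)=\int_0^{|x|}\sqrt{\alpha(r)}\dd r$ is bounded and satisfies $|\nabla\tau|^2=\alpha$. Its Laplacian $r^{-2}(r^2\sqrt\alpha)'$ is positive for small and for large $r$. So there is $C_*>1$ with $\Delta\tau\ge-C_*\alpha$ on $\R^3\setminus\{0\}$. Set
\[
\lambda_*=C_*^2,\qquad f(s)=f_*(s)+\frac{\min\{(s-b-1)_+,1\}}{\lambda_*\|\alpha\|_{L^\infty}}.
\]
This function satisfies $(f_1)$--$(f_3)$, and $(u_1,\phi_{u_1})$ still solves $(\mathcal{SM}_1)$.

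\textsc{Step 3.} \emph{No non-zero solution for $\lambda=\lambda_*$.} We use a form of the classical sweeping argument. Suppose that $(u,\phi)$ is a non-zero weak solution. By \eqref{trunc}, $0\le u\le b+1$. On $\{u>0\}$ consider
\[
W=\int_1^{u}\frac{\mathrm ds}{\eta(s)}+C_*\tau.
\]
Since $W\to-\infty$ as $u\to0$, the function $W$ attains its maximum. It does not do so at the origin, where $\tau$ has a conical minimum. At a maximum point, $\nabla W=0$ gives $|\nabla u|^2=\lambda_*\alpha\,\eta(u)^2$. The equation gives
\[
\Delta u>-\lambda_*\alpha f(u)\ge\lambda_*\alpha\,\eta(u)(\eta'(u)+1).
\]
At that point, therefore,
\[
0\ge\Delta W=\frac{\Delta u}{\eta(u)}-\lambda_*\alpha\,\eta'(u)+C_*\Delta\tau>\lambda_*\alpha-C_*^2\alpha=0,
\]
which is impossible.
\end{proof}

\subsection{Oscillatory terms}

\begin{proof}[Proof of Theorem \ref{osc}]
The assumptions force $f(0)=0$. We truncate as in \cite{FK}. Let $f_j(s)=f(\min\{s_+,s_j\})$ and $m_j=\max|f_j|$, so that $m_j\to0$. Let $I_j=\mathscr H-\mathcal F_j$ be the corresponding energy on $H_\Gamma$. We have
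\[
|\mathcal F_j(u)-\mathcal F_j(v)|\le m_j\int_M\alpha|u-v|.
\]
Since $\alpha\in L^2(M)$, $I_j$ is coercive, and $\mathcal F_j$ is sequentially weakly continuous by the local Rellich theorem. So $I_j$ has a minimizer $u_j$. By Lemma \ref{sym}, \eqref{trunc} and $(f_0^2)$, we have $0\le u_j\le s_j$. Hence $(u_j,\phi_{u_j})$ is a non-negative, $\Gamma$-invariant weak solution of $(\mathcal{SM}_1)$.

Fix a small $\delta>0$. By $(f_0^1)$, there is $l_0>0$ with $F(s)\ge-l_0s^2$ near $0$. For small $t\in(0,s_j)$ we get
\[
I_j(t\chi_\delta)\le t^2\Big(\mathscr H(\chi_\delta)+l_0\int_M\alpha\chi_\delta^2\Big)-F(t)\int_{K_0}\alpha.
\]
By $(f_0^1)$ again, the right-hand side is negative for a suitable $t$. Thus $u_j\ne0$. Finally, testing the two equations with $u_j$ and $\phi_{u_j}$ gives
\[
\|u_j\|^2+\frac eq\|\phi_{u_j}\|^2=\int_M\alpha f(u_j)u_j\le m_j\|\alpha\|_{L^2}\|u_j\|.
\]
These non-zero solutions therefore converge to $(0,0)$, and infinitely many of them are distinct.
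\end{proof}

\end{document}
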